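# Overdetermined problems for maximal graphs with noncompact or disconnected boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai proved that a maximal graph with constant Dirichlet and Neumann data outside a bounded obstacle with connected boundary is radial. We prove this for obstacles that may be unbounded and may have infinitely many components, each with its own data. The only assumption at infinity is that the energy grows sublinearly along a sequence of radii. This rate is optimal for $n\ge4$. For zero Dirichlet data and constant slope, sublinear growth of the boundary area suffices when $n\ne3$, and this is optimal too. In $\mathbb R^3$ every bounded solution is radial. In the plane we classify all solutions, with no assumption on topology, sign or growth.

## 1. Introduction

Let $n\ge2$ and let $\Omega\subsetneq\mathbb R^n$ be a nonempty connected open set of class $C^2$. Put $\Gamma=\partial\Omega$ and $K=\mathbb R^n\setminus\Omega$, and let $\nu$ be the unit normal pointing into $\Omega$. The components $K_i$ of $K$ form a locally finite family. They may be unbounded, and there may be infinitely many.

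We consider $u\in C^2(\overline\Omega)$, with no uniform bounds, satisfying
$$|Du|<1,\qquad \operatorname{div}\frac{Du}{W}=0,\qquad W=\sqrt{1-|Du|^2},\tag{1}$$
and one of the boundary conditions
$$u=c_i,\quad \partial_\nu u=\kappa_i\in(0,1)\quad\text{on }\partial K_i,\tag{A}$$
$$u=0,\quad |Du|=\kappa\in(0,1)\quad\text{on }\Gamma.\tag{B}$$
Here $c_i,\kappa_i,\kappa$ are constants. In (B), the sign of $\partial_\nu u$ may depend on the component.

### Previous results

Lai [La] treats the data $u=0$, $\partial_\nu u=\kappa$ on a connected boundary and proves two theorems.

* If $K$ is bounded, then $K$ is a ball and $u$ is radial.
* If $n=2$, $\Gamma$ is noncompact and $u>0$, then $\Omega$ is a half-plane.

For general exterior problems, moving planes give symmetry when the obstacle is bounded and the solution has a limit at infinity. This is due to Reichel [Re], and to Sirakov [Si] for finitely many components with different data.

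For the Laplace equation there are also classifications that allow a noncompact boundary. They assume, for example, finite connectivity in the plane [Tr], or finite Morse index or finite total curvature [FFS, LWWY].

### New results

**Theorem 1.** *Let $n\ge2$ and let $u$ satisfy (1) and (A). Suppose that*
$$\liminf_{R\to\infty}\frac1R\int_{\Omega\cap B_R}\frac{|Du|^2}{W}\,dx=0.\tag{2}$$
*Then $K$ is a single closed ball $\overline{B_\varrho(x_0)}$, and*
$$u(x)=c_1+\int_\varrho^{|x-x_0|}\frac{\beta\,dr}{\sqrt{r^{2n-2}+\beta^2}},\qquad \beta=\frac{\kappa_1\varrho^{n-1}}{\sqrt{1-\kappa_1^2}}.\tag{3}$$
*Condition (2) holds automatically if $K$ is bounded.*

Theorem 1 therefore contains Lai's main theorem. For (B), the energy condition can be replaced by a condition on the domain alone.

**Theorem 2.** *Let $u$ satisfy (1) and (B). Suppose that, as $R\to\infty$, one of the following holds:*

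*(a) $n\ne3$ and $\mathcal H^{n-1}(\Gamma\cap B_R)=o(R)$;*

*(b) $n=3$ and $\mathcal H^2(\Gamma\cap B_R)=o(R/\sqrt{\log R})$;*

*(c) $n=3$ and $\sup_{\Omega\cap B_R}|u|=o(\sqrt{\log R})$, as is the case when $u$ is bounded.*

*Then $K$ is a ball, and $u$ or $-u$ is given by (3).*

In the plane no hypothesis is needed. Put
$$W_0=\sqrt{1-\kappa^2},\qquad \tau=\frac{\kappa}{1+W_0},\qquad \omega_\alpha=\frac{2w\,dw}{(\alpha^2-w^2)(1-\alpha^2w^2)}\quad(0\le\alpha\le1).$$

**Theorem 3.** *Let $n=2$. Up to rigid motions, dilations and the sign of $u$, the solutions of (1), (B) are exactly $u=\kappa x_2$ on $\{x_2>0\}$ and the graphs*
$$x_1+ix_2=\frac1{2\tau}\int\frac{\omega_\alpha}{w}+\frac\tau2\,\overline{\int w\,\omega_\alpha},\qquad u=\operatorname{Re}\int\omega_\alpha,\qquad 0\le\alpha\le1.\tag{4}$$
*The integrals are taken along all paths in $\{|w|\le1\}\setminus\{\pm\alpha\}$ starting at $i$. The obstacle is a disk for $\alpha=0$, a periodic row of convex ovals for $0<\alpha<1$, and a pair of unbounded convex sets for $\alpha=1$.*

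Theorem 3 contains both of Lai's planar results. Its last step uses Bi's recent preprint [Bi] on minimal surfaces of density two. When $\Gamma$ has finitely many components, the published theorem of [Tr] suffices instead. Theorem 1 and the cases $n\ge3$ of Theorem 2 do not use [Bi].

**Sharpness.** For $n\ge3$, take the radial solution in $\mathbb R^{n-1}$ and extend it constantly in one more variable. Its boundary area in $B_R$ is comparable to $R$. For $n\ge4$ it is bounded, and its energy in $B_R$ is also comparable to $R$. Hence:

* the rate in (2) is optimal for $n\ge4$;
* the rate in (a) is optimal (for $n=2$, use the half-plane);
* bounded solutions need not be radial when $n\ge4$.

I do not know whether $o(R)$ suffices in (b).

**Method.** The main new tool is a local integral inequality, Proposition 4, which bounds the failure of reflection symmetry by an energy flux. It is motivated by Brock's continuous Steiner symmetrization [Br] and its bounded-speed variant [CHVY]. Unlike moving planes, it does not need a half-space disjoint from $K$ or any asymptotics of $u$.

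**Conventions.** By Kinderlehrer–Nirenberg [KN], $\Gamma$ is real analytic and $u$ is analytic up to $\Gamma$. We extend $u$ to $K$ by its constant boundary values, obtaining a $1$-Lipschitz function on $\mathbb R^n$. Derivatives on $\Gamma$ are taken from $\Omega$. Set
$$E=\frac{|Du|^2}{W},\qquad T=WI+\frac{Du\otimes Du}{W}\ \text{ in }\Omega,\qquad T=\frac{I}{\sqrt{1-\kappa_i^2}}\ \text{ in the interior of }K_i,$$
with $\kappa_i=\kappa$ in case (B). Equation (1) gives $\operatorname{div}T=0$ in $\Omega$, and $T\nu$ is continuous across $\Gamma$. Hence
$$\operatorname{div}T=0\quad\text{in }\mathcal D'(\mathbb R^n).\tag{5}$$

## 2. An integral reflection inequality

In this section and the next we assume (A).

A *chord at level $s$* is a segment $[A,B]$ with $A,B\in\Omega$ such that $u(A)=u(B)=s$, $u<s$ on the open segment, and
$$Du(A)\cdot(B-A)<0<Du(B)\cdot(B-A).$$
A chord may cross $K$. It is *symmetric* if $Du(B)$ is the mirror image of $Du(A)$ in the hyperplane $(B-A)^\perp$.

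Fix orthonormal coordinates $x=(y,z)\in\mathbb R\times\mathbb R^{n-1}$. Write the future unit normal of the graph as
$$N=\frac{(Du,1)}W=(N_1,V),\qquad N_1=\frac{u_y}W,\qquad V=\frac{(D_zu,1)}W.$$
Let $\langle\cdot,\cdot\rangle$ be the Lorentz product, with the last coordinate timelike. Then $\langle V,V\rangle=-1-N_1^2$. In this section, $\nabla$ and $\operatorname{div}$ act on the variables $(z,s)\in\mathbb R^n$.

Where $u_y\ne0$, solve $u(y,z)=s$ for $y=b(z,s)$, and write $V(b)=V(b(z,s),z)$. We have $\nabla b=(-D_zu,1)/u_y$, so $\nabla b\cdot v=-\langle V,v\rangle/N_1$ for every $v\in\mathbb R^n$. Therefore
$$\operatorname{div}V(b)=\operatorname{div}_z\frac{D_zu}W-\frac{\langle V,\partial_yV\rangle}{N_1}=\operatorname{div}_z\frac{D_zu}W+\partial_yN_1=0.\tag{6}$$

A chord parallel to the $y$-axis belongs to a smooth family of chords, with endpoints $a(z,s)<b(z,s)$ and midpoint $m=(a+b)/2$. Put
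$$n_a=-N_1(a)>0,\qquad n_b=N_1(b)>0,\qquad \gamma=-\langle V(a),V(b)\rangle.$$
Then
$$\nabla b\cdot(V(b)-V(a))=\frac{1+n_b^2-\gamma}{n_b},\qquad \nabla a\cdot(V(b)-V(a))=\frac{1+n_a^2-\gamma}{n_a}.$$
Adding these gives
$$\nabla m\cdot(V(b)-V(a))=-\delta,\qquad \delta:=\frac12\Big(\frac1{n_a}+\frac1{n_b}\Big)(\gamma-n_an_b-1).\tag{7}$$
The number $\gamma-n_an_b$ is minus the Lorentz product of the future unit vectors $(n_a,V(a))$ and $(n_b,V(b))$. It is at least $1$, with equality only when they coincide. Thus $\delta\ge0$, and $\delta=0$ exactly when the chord is symmetric.

**Proposition 4.** *Let the hyperplanes $y=\pm L$ be transversal to $\Gamma$, and let $0\le\eta\in C_c^\infty(\mathbb R^{n-1})$. Then*
$$\iint\eta(z)\sum\frac{\delta}{\cosh^2m}\,dz\,ds\le\int_{\{|y|<L\}}|D\eta(z)|\,E\,dx+2\sum_\pm\int\eta(z)E(\pm L,z)\,dz.\tag{8}$$
*The sum on the left runs over the chords at level $s$ contained in $(-L,L)\times\{z\}$.*

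*Proof.* We may assume $u_y\not\equiv0$, since otherwise there are no such chords. Put $S=[-L,L]$, and call its endpoints *caps*. Let $B'\subset\mathbb R^{n-1}$ be an open ball containing the support of $\eta$.

**Step 1: the singular levels.** Let $C\subset S\times\overline{B'}$ consist of the points with $y=\pm L$, the points of $\Gamma$, and the points of $\overline\Omega$ where $u_y=0$. This is a compact semianalytic set of dimension at most $n-1$. Put
$$\Sigma=\{(z,u(y,z)):(y,z)\in C\}.$$
Each fiber of $C$ over $z$ is a finite union of points and of intervals on which $u$ is constant. So $\Sigma$ is a compact subanalytic set with finite fibers over $z$.

We use cell decomposition and uniform finiteness for bounded subanalytic sets [DM]. They give a closed subanalytic set $Z\subset\overline{B'}$ of dimension at most $n-2$ such that, locally over $B'\setminus Z$:

* $C$ is a finite union of disjoint $C^1$ graphs $y=y_k(z)$;
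* the segments $S\times\{z\}$ meet $\Gamma$ transversally, and not at the caps;
* any two of the functions $u(y_k(z),z)$ are either identical or nowhere equal.

The compact set $\Sigma_0=\Sigma\cap(Z\times\mathbb R)$ has dimension at most $n-2$. Away from $\Sigma_0$, the set $\Sigma$ is locally a single graph $s=\varphi(z)$.

**Step 2: a vector field.** For an interval $I\subset S$, define
$$\xi(I)=\begin{cases}\tanh(\text{midpoint of }I)&\text{if $I$ contains no cap},\\ \pm1&\text{if $I$ contains only the cap }\pm L,\\ 0&\text{if }I=S.\end{cases}$$
For $(z,s)\in(B'\times\mathbb R)\setminus\Sigma$, put
$$X(z,s)=\sum_I\xi(I)\big(V(b_I)-V(a_I)\big).$$
The sum runs over the components $I$ of $\{y\in S:u(y,z)<s\}$, with endpoints $a_I<b_I$. At an endpoint that is a cap, we replace $V$ by the constant vector $V_\infty=(0,1)$.

The number of components is uniformly bounded, so $X$ is bounded. It vanishes for large $|s|$ and is smooth off $\Sigma$. By (6) and (7),
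$$\operatorname{div}X=-\sum\frac{\delta}{\cosh^2m}\le0\quad\text{off }\Sigma.\tag{9}$$

**Step 3: the jumps of $X$.** Fix $z\in B'\setminus Z$ and a sheet $s=\varphi(z)$ of $\Sigma$. Put $q=D\varphi(z)$. Let $(y_k(z),z)$ be any point of $C$ at level $\varphi(z)$. Differentiating $u(y_k(z),z)=\varphi(z)$ shows that $q=0$ if this point is in $K$, and $q=D_zu$ if it is in $\Omega$. In particular $|q|<1$.

For $(y,z)\in\overline\Omega$, define
$$f(y)=V(y,z)\cdot(-q,1)-\sqrt{1-|q|^2}=\frac{1-q\cdot D_zu}W-\sqrt{1-|q|^2}.$$
The corresponding value for $V_\infty$ is $f_\infty=1-\sqrt{1-|q|^2}\ge0$. We have $f\ge0$, because
$$1-q\cdot D_zu\ge\sqrt{1-|q|^2}\sqrt{1-|D_zu|^2}\ge W\sqrt{1-|q|^2}.$$
Moreover, $f=0$ at every point of $\Omega$ on the segment where $u=\varphi$ and $u_y=0$.

Call a cap *active* if it lies in $\Omega$ and $u=\varphi$ there. At an active cap $q=D_zu$, so both $f$ and $f_\infty$ lie between $0$ and $W^{-1}-W=E$. We claim that
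$$\big(X(z,\varphi^+)-X(z,\varphi^-)\big)\cdot(-q,1)\le2\sum_{\text{active caps}}E(\pm L,z).\tag{10}$$

The function $u(\cdot,z)$ is strictly monotone or constant on each of finitely many intervals. So both one-sided limits exist, and the jump is a sum over the components $J=[a,b]$ of $\{y\in S:u(y,z)\le\varphi(z)\}$. From above, $J$ contributes $\xi(J)(f(b)-f(a))$, with $f_\infty$ in place of $f$ at a cap. There are three cases.

*Case 1: $J$ contains a point of some $K_i$ at level $\varphi$.* Transversality and $\partial_\nu u>0$ show that $J$ is a component of the slice of $K_i$. It contributes nothing from below. Here $q=0$ and $f_\infty=0$. By the Neumann condition, $f$ has the same positive value $(1-\kappa_i^2)^{-1/2}-1$ at each endpoint on $\Gamma$. The jump is therefore zero if $J$ contains neither cap or both, and negative if it contains exactly one.

*Case 2: $J$ is a single point of $\Omega$.* Again there is no contribution from below. The jump is zero unless the point is an active cap, and then it is at most $E$.

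*Case 3: all other $J$.* The set $J\cap\{u<\varphi\}$ consists of adjacent intervals $I_1<\dots<I_k$. At their common endpoints $u_y=0$, so $f=0$. The contribution from below is thus $\xi(I_k)f(b)-\xi(I_1)f(a)$, with $f_\infty$ at any cap that is not active.

Suppose $b$ is not an active cap. Then the jump at $b$ is $\xi(J)-\xi(I_k)$ times a nonnegative number, and $\xi(J)\le\xi(I_k)$. Indeed:

* if $J$ contains no cap, its midpoint is at most that of $I_k$;
* if $a=-L$ and $b<L$, then $\xi(J)=-1$;
* if $b=L$, then $\xi(I_k)=1$ or $I_k=J=S$.

If $b$ is an active cap, the jump at $b$ is at most $f_\infty+f(b)\le2E$. The endpoint $a$ is treated symmetrically. This proves (10).

**Step 4: integration.** Away from $\Sigma_0$, apply the divergence theorem locally on $\{|s-\varphi(z)|>\varepsilon\}$ and let $\varepsilon\to0$. The limit is justified because $X$ is bounded, has one-sided limits, and has divergence of one sign.

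For given $z$, each cap is active for at most one sheet. So (9) and (10) give, for every Lipschitz function $0\le\chi\le1$ vanishing near $\Sigma_0$,
$$\iint\eta\chi\sum\frac{\delta}{\cosh^2m}\le\iint X\cdot\nabla(\eta\chi)+2\sum_\pm\int\eta E(\pm L,z)\,dz.$$
Since $\mathcal H^{n-1}(\Sigma_0)=0$, we can let $\chi\to1$ almost everywhere with $\int|\nabla\chi|\to0$. By Fatou's lemma, the inequality then holds with $\chi=1$.

Finally, let $X'$ be the $z$-component of $X$. The vector $V_\infty$ has no such component, so the one-dimensional area formula gives
$$\int|X'(z,s)|\,ds\le\int_S\frac{|D_zu|\,|u_y|}W\,dy\le\int_SE\,dy.$$
This proves (8). ∎

## 3. Proof of Theorem 1

**Every chord is symmetric.** Given a chord, choose the $y$-axis parallel to it. By (2), there are $R_j\to\infty$ with $\int_{B_{4R_j}}E=o(R_j)$. Take $0\le\eta_j\le1$ equal to $1$ on $\{|z|\le R_j\}$, supported in $\{|z|<2R_j\}$, and with $|D\eta_j|\le2/R_j$. By Fubini's and Sard's theorems, there are admissible $L_j\in(R_j,2R_j)$ for which the last term in (8) tends to zero.

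The whole right side of (8) then tends to zero. So $\delta=0$ almost everywhere on the smooth family through the given chord. By continuity, that chord is symmetric.

**There is a chord.** Suppose not. Then $D^2u(e,e)\le0$ in $\Omega$ whenever $Du\cdot e=0$, because a nondegenerate minimum of $u$ along a line produces short chords. Where $Du\ne0$, put $\mathbf n=Du/|Du|$. Equation (1) reads
$$W^{-2}D^2u(\mathbf n,\mathbf n)=-\operatorname{tr}_{\mathbf n^\perp}D^2u\ge0.$$
Hence $|Du|$ is nondecreasing along the flow of $Du/|Du|^2$.

Start this flow on a compact patch $P\subset\partial K_i$ of positive area. The trajectories have speed at most $1/\kappa_i$. They cannot return to $\Gamma$, where the field points into $\Omega$. So they exist for all $t\ge0$, and $u=c_i+t$ along them. By (1), the flux of $Du/W$ through the image of $P$ at time $t$ is a constant $Q>0$. The coarea formula gives
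$$\int_{B_{C+t/\kappa_i}}E\ge Qt\qquad(t>0),$$
which contradicts (2).

**The solution is radial.** Take a chord $[A,B_0]$ and put $p=Du(A)$. For every $B$ near $B_0$ on the same level set, $[A,B]$ is a chord and hence is symmetric. Thus
$$Du(B)=p-2\frac{p\cdot(B-A)}{|B-A|^2}(B-A)=|B-A|^2Dh(B),\qquad h(x)=\frac{p\cdot(x-A)}{|x-A|^2}.$$
So $h$ is a nonzero constant on this piece of the level set. The piece therefore lies on a sphere, with center $x_0$ say, and $|Du|=|p|$ on it.

By uniqueness in the analytic Cauchy problem, $u$ agrees near $B_0$ with a radial solution of (1). By analyticity, $(x-x_0)\wedge Du=0$ throughout $\overline\Omega$. Since $Du$ is a nonzero normal vector on $\Gamma$, every component of $\Gamma$ is a sphere centered at $x_0$.

The connected set $\Omega$ is therefore a ball, a shell, or the exterior of a ball. The first two contradict the divergence theorem, since all $\kappa_i$ are positive. Integrating $(r^{n-1}u_r/W)_r=0$ gives (3).

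**Bounded obstacles satisfy (2).** We repeat the argument of [La, Lemma 2.1]. Hong and Yuan [HY] proved that an exterior solution of (1) satisfies $Du=p+k$, with $p$ constant, $|p|<1$ and $k=O(|x|^{1-n})$. With $W_p=\sqrt{1-|p|^2}$,
$$T-p\otimes\frac{Du}W=W_pI+\frac{k\otimes p-(p\cdot k)I}{W_p}+O(|k|^2).$$
The first two terms on the right have zero flux through large spheres, because they are divergence free once $k$ is extended to $\mathbb R^n$ as a gradient. By (5), the flux of the left side is $-Qp$, where $Q=\int_\Gamma\partial_\nu u/W>0$. Hence $Q|p|=O(R^{1-n})$, so $p=0$. It follows that $\int_{B_R}E=O(\log R)$. ∎

## 4. Uniform spacelikeness and the sign of $u$

From now on we assume (B).

**Lemma 5.** *In every dimension, $\sup_\Omega|Du|<1$.*

*Proof.* We use three known results.

* Entire spacelike solutions of (1) are affine (Calabi, Cheng–Yau [CY]).
* On a ball, boundary data satisfying $|v(x)-v(x')|<|x-x'|$ for $x\ne x'$ are attained by a smooth spacelike solution [BS, Theorem 4.1].
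* Let $F$ be smooth and degenerate elliptic, uniformly elliptic near $(0,0)$, with $F(0,0)=0$. Then viscosity solutions of $F(D^2v,Dv)=0$ with sufficiently small sup norm satisfy interior $C^{2,\alpha}$ bounds (Savin [Sa]).

Suppose $|Du(x_k)|\to1$. Apply a time-orientation-preserving Lorentz isometry that takes the point over $x_k$ to the origin and makes its tangent plane horizontal. The entire graph of $u$ becomes the graph of a $1$-Lipschitz function $u_k$ on $\mathbb R^n$.

At $x_0\in K$ we have $|u(x)|\le(\kappa+o(1))|x-x_0|$. So a spacelike hypersurface touching the graph of $u$ from one side over $K$ has slope at most $\kappa$ at the contact point. After the isometry, all planes that had slope at most $\kappa$ have slope at least $\theta_k$, where $\theta_k\to1$. This has two consequences for large $k$.

(i) The function $u_k$ solves (1) in the viscosity sense for all test functions whose slope at the contact point is less than $\theta_k$.

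(ii) After a dilation, $u_k$ is a smooth solution near $\overline{B_1}$, with $u_k(0)=0$, $Du_k(0)=0$ and $\max_{\overline{B_1}}|Du_k|=1/2$. Indeed, the slope reaches $1/2$ before one reaches the image of $\Gamma$.

A subsequence converges locally uniformly to a $1$-Lipschitz function $v$. By (ii) and interior estimates, $v$ is smooth in $B_1$ and $Dv(0)=0$. By (i), $v$ is a viscosity solution for all spacelike test functions. It therefore obeys the comparison principle with smooth spacelike solutions $h$ on bounded domains: on compact subsets, perturb $h$ by $\pm\varepsilon e^{\lambda x_1}$ to a strict sub- or supersolution.

We show that the graph of $v$ contains no null segment, following [BS]. Suppose $v(x_0+te)=v(x_0)+t$ for small $|t|$, with $|e|=1$. If $\max_{\partial B_r(x_0)}v<v(x_0)+r$ for some $r$, then for large $\beta$ comparison in the punctured ball gives
$$v(x)\le v(x_0)+\int_0^{|x-x_0|}\frac{\beta\,dt}{\sqrt{t^{2n-2}+\beta^2}}<v(x_0)+|x-x_0|.$$
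This is false on the segment. So the maximum equals $v(x_0)+r$. The Lipschitz bound from the point $x_0-\varepsilon e$ forces it to be attained at $x_0+re$. The same argument applies to $-v$, so $v(x_0+te)=v(x_0)+t$ for all real $t$. Then
$$t-|x-x_0-te|\le v(x)-v(x_0)\le|x-x_0+te|-t.$$
Letting $t\to\infty$ gives $Dv\equiv e$, which contradicts $Dv(0)=0$.

By [BS] and comparison, $v$ is now a smooth spacelike solution on every ball. By [CY], $v\equiv0$.

Let $F$ be the nondivergence form of (1), multiplied by a cutoff in the gradient that equals $1$ on $B_{1/2}$ and is supported in $B_{3/4}$. By (i), $u_k$ is a viscosity solution of $F=0$ for large $k$. Savin's theorem on $B_4$ gives $Du_k\to0$ uniformly on $\overline{B_1}$. This contradicts (ii). ∎

The next lemma uses a Lorentzian version of the monotonicity formula for minimal surfaces.

**Lemma 6.** *Suppose that, for some $r_j\to\infty$, the functions $u(r_jx)/r_j$ converge in $H^1_{\rm loc}(\mathbb R^n)$ to a linear function. Then $u$ has no zero in $\Omega$.*

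*Proof.* The hypothesis is invariant under translations, so suppose that $0\in\Omega$ and $u(0)=0$. Put $\rho^2=|x|^2-u^2$, which is comparable to $|x|^2$ by Lemma 5. Let $\sigma=W$ in $\Omega$ and $\sigma=1/W_0$ in $K$.

Since $u=0$ on $\Gamma$, we have $\operatorname{div}(uDu/W)=E$ in $\mathbb R^n$. Together with (5), this shows that the field $P=Tx-uDu/W$ satisfies $\operatorname{div}P=n\sigma$. Direct expansion gives
$$P\cdot(x-uDu)=\sigma\rho^2+\frac{(x\cdot Du-u)^2}W.$$
Let $\chi(t)=(1-t)_+^2$ and $I(r)=r^{-n}\int\chi(\rho^2/r^2)\,\sigma\,dx$. Testing $\operatorname{div}P=n\sigma$ with $\chi(\rho^2/r^2)$ gives
$$I'(r)=2r^{-n-3}\int\chi'(\rho^2/r^2)\frac{(x\cdot Du-u)^2}W\,dx\le0.$$

For every $|p|<1$, a linear change of variables gives
$$\int\chi\big(|x|^2-(p\cdot x)^2\big)\sqrt{1-|p|^2}\,dx=\int\chi(|x|^2)\,dx=:I_0.$$
Hence $I(0^+)=I_0$. Since $\sigma\ge\sqrt{1-|Du|^2}$ almost everywhere, the hypothesis gives $\liminf I(r_j)\ge I_0$.

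So $I$ is constant, and $u$ is homogeneous of degree one. Being differentiable at $0$, it is linear. It vanishes on $K$, which has interior points, so $u\equiv0$. This contradicts (B). ∎

## 5. Proof of Theorem 2 for $n\ge3$

By Lemma 5, the operator $\mathcal L=\operatorname{div}(W^{-1}D\,\cdot)$ is uniformly elliptic on $\mathbb R^n$, and $E$ is comparable to $|Du|^2$. Moreover
$$\mathcal Lu=\mu,\qquad |\mu|=\frac{\kappa}{W_0}\mathcal H^{n-1}|_\Gamma,\qquad \mathcal L(u^2)=2E.$$
By [LSW], the Green function $G_R$ of $\mathcal L$ in $B_R$ satisfies $G_R(x,y)\le C|x-y|^{2-n}$. It satisfies a matching lower bound for $x,y\in B_{R/2}$. The constants do not depend on $R$.

Place the origin in the interior of $K$. In each case we verify (2) and show that $u$ has one sign. Then $u$ or $-u$ satisfies (A), and Theorem 1 applies.

**Case (c).** Green's representation of $u^2$ in $B_{2R}$, evaluated at $0$, gives
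$$\int_{B_R}\frac{E}{|x|}\,dx\le C\sup_{B_{2R}}u^2=o(\log R).$$
If (2) failed, the left side would be at least $c\log R-C$. So (2) holds. The same estimate shows that $u(rx)/r\to0$ in $H^1_{\rm loc}$. By Lemma 6, $u$ has one sign.

**The sign in cases (a) and (b).** Choose $r_j\to\infty$ such that $u_j=u(r_j\,\cdot)/r_j$ converges locally uniformly to some $v$. The rescaled measures $\mu_j$ tend to zero locally in total variation.

Test the equation for $u_j$ with a cutoff times $u_j-v$. The map $p\mapsto p/\sqrt{1-|p|^2}$ is strongly monotone, so $u_j\to v$ in $H^1_{\rm loc}$. Thus $v$ is an entire weak solution of (1) with $\sup|Dv|<1$ and $v(0)=0$. It is smooth, and linear by [CY]. By Lemma 6 we may assume $u>0$ in $\Omega$, so that $\mu\ge0$.

**The energy in cases (a) and (b).** The function $h_R=u+\int G_R(\cdot,y)\,d\mu(y)$ is nonnegative and $\mathcal L$-harmonic in $B_R$. Harnack's inequality gives
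$$\sup_{B_{R/2}}u\le Ch_R(0)\le C\int_{B_R}|y|^{2-n}\,d\mu(y).\tag{11}$$
In case (b), the right side is $o(\sqrt{\log R})$, so case (c) applies.

In case (a) with $n\ge4$, the right side of (11) is bounded. The functions $h_R$ then increase to an entire nonnegative $\mathcal L$-harmonic function, which is a constant $c$. The function $p=c-u$ satisfies
$$0\le p\le c,\qquad \mathcal Lp=-\mu,\qquad p(x)\le C\int|x-y|^{2-n}\,d\mu(y).$$
Caccioppoli's inequality and $p^2\le cp$ give
$$\int_{B_R}E\le C\mu(B_{2R})+\frac C{R^2}\int_{B_{2R}}p\le C\sum_{k\ge1}2^{-k(n-2)}\mu(B_{2^kR}).$$
This is $o(R)$, because $n\ge4$ and $\mu(B_r)=o(r)$. So (2) holds. ∎

## 6. The plane

We identify $\mathbb R^2$ with $\mathbb C$. A *harmonic pair* $(\mathcal D,U)$ consists of a smooth domain $\mathcal D\subsetneq\mathbb C$ and a harmonic function $U$ on it, smooth up to the boundary and with bounded gradient, such that
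$$U=0,\qquad |\nabla U|=1\qquad\text{on }\partial\mathcal D.$$
We do not assume that $U$ has a sign. When $U>0$, the domain is called *exceptional*.

Write $\zeta$ for the coordinate and $g=2U_\zeta$, so that $dU=\operatorname{Re}(g\,d\zeta)$. Translate so that $0\notin\overline{\mathcal D}$. The maximum principle for $\log|g|-\varepsilon\log|\zeta|$, with $\varepsilon\to0$, gives $|g|\le1$.

Along $\partial\mathcal D$, the form $g\,d\zeta$ is imaginary and $|g|=1$, so $\overline{g^2d\zeta}=-d\zeta$ there. Hence there is a $1$-Lipschitz map $\Phi:\mathbb C\to\mathbb C$ with
$$\Phi(0)=0,\qquad d\Phi=\overline{g^2\,d\zeta}\ \text{ in }\mathcal D,\qquad d\Phi=-d\zeta\ \text{ outside }\overline{\mathcal D}.$$

The following correspondence is a Lorentzian analogue of the one in [Tr].

**Lemma 7.** *For every harmonic pair, the formulas*
$$x_1+ix_2=\tfrac12\big(\tau^{-1}\zeta+\tau\Phi(\zeta)\big),\qquad u=U(\zeta)\qquad(\zeta\in\mathcal D)\tag{12}$$
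*define a solution of (1), (B). Up to translation, every planar solution arises in this way.*

*Proof.* Since $\tau<1$, the first formula defines a bi-Lipschitz homeomorphism of $\mathbb C$. On $\mathcal D$ the three coordinates are harmonic, and
$$|dx|^2-dU^2=\tfrac14\big(\tau^{-1}-\tau|g|^2\big)^2|d\zeta|^2.$$
So the graph is spacelike and maximal. Its slope is $2\tau|g|/(1+\tau^2|g|^2)$, which equals $\kappa$ on the boundary.

Conversely, let $u$ be a solution. By (5), the cofactor matrix of $T$ is the differential of a map $P:\mathbb R^2\to\mathbb R^2$:
$$DP=\frac{I-Du\otimes Du}W\ \text{ in }\Omega,\qquad DP=\frac I{W_0}\ \text{ in }K.$$
This matrix is positive definite, and it is bounded by Lemma 5. Hence $\zeta=\tau(x+P(x))$ is a bi-Lipschitz homeomorphism of the plane. It restricts to a smooth diffeomorphism on $\overline\Omega$. Put
$$\mathcal D=\zeta(\Omega),\qquad \Phi=\frac{x-P}\tau,\qquad g=\frac{u_1-iu_2}{\tau(1+W)}.$$

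At a point of $\Omega$, rotate coordinates so that $Du=(p,0)$. There $d\zeta=\tau(1+W)(dx_1+i\,dx_2/W)$, and one reads off
$$g\,d\zeta=du+i\,\frac{u_1dx_2-u_2dx_1}W,\qquad d\Phi=\overline{g^2d\zeta}.$$
The first form is closed by (1), so $g$ is holomorphic in $\zeta$. It is bounded, and $|g|=1$ on $\Gamma$. In $K$ we have $d\Phi=-d\zeta$, because $\tau^2=(1-W_0)/(1+W_0)$. So $(\mathcal D,u\circ\zeta^{-1})$ is a harmonic pair and (12) holds. ∎

If $g$ is constant, we obtain the half-plane solution. Assume from now on that it is not, so that $|g|<1$ in $\mathcal D$. Following Traizet, set
$$F=\tfrac12(\zeta-\Phi),\qquad Y=(F,U):\mathbb C\to\mathbb R^3,$$
where $U=0$ outside $\mathcal D$.

On $\mathcal D$, the map $Y$ is harmonic and conformal, with length element $\frac12(1+|g|^2)|d\zeta|$. It is a Euclidean minimal immersion whose Gauss map is $g$, in a suitable stereographic coordinate. It meets the horizontal plane orthogonally along $\partial\mathcal D$. Schwarz reflection extends it to a minimal immersion $Y:M\to\mathbb R^3$ of the double $M$ of $\overline{\mathcal D}$.

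The correspondence in [Tr] assumes positivity and a "non-thinning" condition on the complement of $\mathcal D$. The next lemma needs neither.

**Lemma 8.** *The immersion $Y:M\to\mathbb R^3$ is a proper embedding, and its density at infinity*
$$\Theta=\lim_{R\to\infty}\frac{\operatorname{area}\{|Y|<R\}}{\pi R^2}$$
*is at most $2$. In particular, $U$ has no zero in $\mathcal D$.*

*Proof.* **Properness.** We show that
$$|\zeta|/5\le|Y(\zeta)|\le|\zeta|.\tag{13}$$
The upper bound holds because $Y$ is $1$-Lipschitz on $\mathbb C$ and $Y(0)=0$.

For the lower bound, take a ray $\zeta=re$, $|e|=1$, transversal to $\partial\mathcal D$. Almost every ray is transversal. Put $\lambda=\partial_r\operatorname{Re}(\bar eF)$. Outside $\overline{\mathcal D}$ we have $\lambda=1$. In $\mathcal D$,
$$2\lambda=1-\operatorname{Re}(g^2e^2)\ge1-|g|^2,\qquad U_r^2=(\operatorname{Re}ge)^2\ge1-2\lambda.$$
Let $d=\operatorname{dist}(\zeta,\partial\mathcal D)$. Then $|U|\le d$, and the Schwarz–Pick lemma gives $|g'|\le(1-|g|^2)/d$. Thus $|UU_{rr}|\le2\lambda$, and
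$$(UU_r)_r\ge1-4\lambda.$$
This also holds outside $\overline{\mathcal D}$, and $UU_r$ is continuous along the ray. Integrating from $0$ gives $|U|\ge UU_r\ge r-4|F|$. This proves (13), on all rays by continuity. Hence $Y$ is proper and $\Theta<\infty$.

**Density.** By (13), $0\notin Y(M)$. The monotonicity formula gives $\operatorname{area}\{|Y|<r\}\le\pi\Theta r^2$ and
$$\Delta_M\log|Y|=\frac{2|Y^\perp|^2}{|Y|^4}\ge0,\qquad \int_M\Delta_M\log|Y|=2\pi\Theta.$$
On both halves of $M$, let $\eta_R$ equal $1$ for $|\zeta|\le R$, equal $0$ for $|\zeta|\ge R^2$, and be linear in $\log|\zeta|$ in between. By conformal invariance, $\int_M|\nabla\eta_R|^2\le4\pi/\log R$. Integration by parts and (13) give
$$\Big(\int_M\eta_R\,\Delta_M\log|Y|\Big)^2\le\frac{4\pi}{\log R}\int_{\{R/5\le|Y|\le R^2\}}|Y|^{-2}\le\frac{4\pi}{\log R}\,(2\pi\Theta\log R+C).$$
Letting $R\to\infty$ yields $(2\pi\Theta)^2\le8\pi^2\Theta$, that is, $\Theta\le2$.

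**Embeddedness.** At a double point, the monotonicity formula would be an equality. The surface would then be a cone, hence flat, whereas $g$ is nonconstant. Finally, a zero of $U$ in $\mathcal D$ would give a double point. ∎

**Proof of Theorem 3.** By Lemmas 7 and 8, it suffices to classify harmonic pairs with $U>0$ and $g$ nonconstant. We use two results about connected, properly embedded minimal surfaces in $\mathbb R^3$.

* If such a surface is not a plane and has $\Theta<3$, then $\Theta=2$ [MW, §6].
* If $\Theta=2$, it is a catenoid or a singly periodic Scherk surface [Bi, Theorem 1.1].

So $M$ is a catenoid or a Scherk surface, and the horizontal plane is one of its mirror planes. Since $|g|<1$, the normal is nowhere horizontal on the upper half $M^+$. This excludes the mirror planes perpendicular to the axis of a Scherk surface, because a parallel mirror plane would meet $M^+$ orthogonally.

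Three positions remain. The Gauss map has degree one on the catenoid, and on a Scherk surface modulo its period. After a rotation, we can therefore use $w=g$ as a coordinate as follows.

1. For a catenoid with vertical axis, $M^+$ is the disk $\{|w|<1\}$ punctured at $0$. Put $\alpha=0$.
2. For a Scherk surface whose wings are bisected by the horizontal plane, $M^+$ modulo the period is the disk punctured at $\pm\alpha$, with $0<\alpha<1$.
3. For a catenoid with horizontal axis, $M^+$ is the disk, with ends at $\pm1$. Put $\alpha=1$.

In each case $U$ is a positive harmonic function of $w$ that vanishes on the unit circle away from $\pm\alpha$. It is even, because $M$ is invariant under a half-turn about a vertical line. So it is a multiple of the sum of the Green functions with poles $\pm\alpha$, or of the Poisson kernels if $\alpha=1$.

This says that $g\,d\zeta=c\,\omega_\alpha$ for some $c>0$. Hence $d\zeta=c\,\omega_\alpha/w$ and $d\Phi=c\,\overline{w\,\omega_\alpha}$, and (12) becomes (4).

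Conversely, each of these data comes from an exceptional domain [Tr]. The domains are, respectively, the exterior of a disk, the periodic domains of Baker–Saffman–Sheffield [BSS], and the double hairpin of Hauswirth–Hélein–Pacard [HHP]. By Lemma 7 each gives a solution. The map in (12) is a homothety on every complementary component, which gives the stated shapes of the obstacles. ∎

If $\Gamma$ has finitely many components, [Bi] can be replaced by Traizet's theorem [Tr]: a finitely connected exceptional domain is a half-plane, the exterior of a disk, or a double hairpin.

**Proof of Theorem 2 for $n=2$.** Every solution in Theorem 3 other than $\alpha=0$ has an unbounded boundary curve or a periodic boundary. In either case $\mathcal H^1(\Gamma\cap B_R)\ge cR$ for large $R$. So (a) forces $\alpha=0$. ∎

## References

[BS] R. Bartnik, L. Simon, *Spacelike hypersurfaces with prescribed boundary values and mean curvature*, Comm. Math. Phys. 87 (1982).

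[BSS] G. R. Baker, P. G. Saffman, J. S. Sheffield, *Structure of a linear array of hollow vortices of finite cross-section*, J. Fluid Mech. 74 (1976).

[Bi] Y. Bi, *Minimal surfaces with density two at infinity*, arXiv:2611.08212.

[Br] F. Brock, *Continuous rearrangement and symmetry of solutions of elliptic problems*, Proc. Indian Acad. Sci. Math. Sci. 110 (2000).

[CHVY] J. A. Carrillo, S. Hittmeir, B. Volzone, Y. Yao, *Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics*, Invent. Math. 218 (2019).

[CY] S.-Y. Cheng, S.-T. Yau, *Maximal space-like hypersurfaces in the Lorentz–Minkowski spaces*, Ann. of Math. 104 (1976).

[DM] L. van den Dries, C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996).

[FFS] X. Fernández-Real, E. Florit-Simon, J. Serra, *Finite index solutions to the Bernoulli problem in three dimensions are axially symmetric*, arXiv:2605.07913.

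[HHP] L. Hauswirth, F. Hélein, F. Pacard, *On an overdetermined elliptic problem*, Pacific J. Math. 250 (2011).

[HY] G. Hong, Y. Yuan, *Maximal hypersurfaces over exterior domains*, Comm. Pure Appl. Math. 74 (2021).

[KN] D. Kinderlehrer, L. Nirenberg, *Regularity in free boundary problems*, Ann. Scuola Norm. Sup. Pisa (4) 4 (1977).

[La] M. Lai, *Overdetermined boundary problems for maximal graphs*, arXiv:2611.04132.

[LSW] W. Littman, G. Stampacchia, H. Weinberger, *Regular points for elliptic equations with discontinuous coefficients*, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963).

[LWWY] Y. Liu, K. Wang, J. Wei, W. Yang, *The one-phase problem: nondegeneracy and uniqueness of two-ended solutions*, arXiv:2612.09595.

[MW] W. H. Meeks III, M. Wolf, *Minimal surfaces with the area growth of two planes: the case of infinite symmetry*, J. Amer. Math. Soc. 20 (2007).

[Re] W. Reichel, *Radial symmetry for an electrostatic, a capillarity and some fully nonlinear overdetermined problems on exterior domains*, Z. Anal. Anwendungen 15 (1996).

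[Sa] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. Partial Differential Equations 32 (2007).

[Si] B. Sirakov, *Symmetry for exterior elliptic problems and two conjectures in potential theory*, Ann. Inst. H. Poincaré Anal. Non Linéaire 18 (2001).

[Tr] M. Traizet, *Classification of the solutions to an overdetermined elliptic problem in the plane*, Geom. Funct. Anal. 24 (2014).
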